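\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{The equivariant homology of partitions with restricted block sizes}
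\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every filter in the partition lattice defined by restricting the type, we determine the action of the full symmetric group on each rational homology group. The answer is given by explicit representations and by chain complexes of integer compositions modulo shuffles. It is a case of a decomposition that holds for all finite complex reflection groups. We also prove the conjecture of Ehrenborg and Readdy that pointed knapsack partitions give shellable filters. Finally, we show that complements of orbit arrangements can have arbitrary torsion in their cohomology, which disproves a conjecture of Bj\"orner.
\end{abstract}

\section{Introduction}

The M\"obius function of the poset of set partitions with all block sizes divisible by $r$ was found by Sylvester~\cite{Sylvester} for $r=2$ and by Stanley~\cite{Stanley_exp} in general. Calderbank, Hanlon and Robinson~\cite{CHR} and Wachs~\cite{Wachs_d} lifted this number to a representation on homology. Ehrenborg and Readdy~\cite{ER} passed to an arbitrary filter of pointed types, and expressed the M\"obius function through descent statistics and the lattice of compositions. They asked for the homology and the group action on it. Ehrenborg and Jung~\cite{EJ} found both for knapsack filters and for posets given by one composition, and Miller~\cite{Miller} extended the latter case to real reflection groups and Shephard groups.

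The strongest general result is due to Ehrenborg and Hedmark~\cite{EH}. Let $F$ be a filter of integer partitions of $n$, and let $\Pi_n(F)$ be the poset of set partitions with type in $F$. The compositions with type in $F$ form a simplicial complex. Ehrenborg and Hedmark write each homology group of $\Pi_n(F)-\{\ho\}$ as a sum of homology groups of links in this complex, tensored with border strip Specht modules. Their method singles out the element $n$, so it yields only the action of $\Sy_{n-1}$. They ask for the action of $\Sy_n$, and for an extension to other root systems. The Hopf trace formula gives the alternating sum of the $\Sy_n$-modules, and the individual modules are accessible under Cohen--Macaulay or shellability hypotheses~\cite{Sundaram,Wachs_W}. These hypotheses already fail for the filter generated by $\{1,2,3,4\}$.

We answer both questions for all invariant filters. Theorem~\ref{thm_main} decomposes the homology of any invariant filter in the intersection lattice of any finite complex reflection group, degree by degree and as a module for the whole group. It also covers the pointed filters of~\cite{ER}. Theorem~\ref{thm_partition} states the result for $\Pi_n(F)$ in terms of compositions, and Proposition~\ref{prop_character} gives the characters that occur. In Section~\ref{sec_knapsack} we prove the shellability conjecture of~\cite{ER}. In Section~\ref{sec_torsion} we show that a filter generated by one type can be as complicated as any simplicial complex. In particular, Bj\"orner's conjecture~\cite[Conjecture~13.3.2]{Bjorner} that complements of orbit arrangements have torsion-free cohomology is false. Kozlov~\cite{Kozlov_shell} had proved it for a large class of types.

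\section{Flats, filters and restricted group elements}

Write $[n]=\{1,\ldots,n\}$. For a finite poset $P$, let $\rC(P)$ be the augmented chain complex of its order complex and $\rH_i(P)$ its homology. The empty chain has degree $-1$. The coinvariants of a $\Gamma$-module $M$ are denoted by $M_\Gamma$.

Let $G$ be a finite group generated by reflections of a complex vector space $V$ of dimension $r$. Let $\A$ be a finite $G$-stable set of linear hyperplanes which includes all reflecting hyperplanes and has intersection $\{0\}$. A \emph{flat} is an intersection of members of $\A$. Under reverse inclusion the flats form a geometric lattice $L$ with maximal element $\ho=\{0\}$. For a flat $X$, let $G_X$ and $N_X$ be its pointwise and setwise stabilizers, and put $\Gamma_X=N_X/G_X$. In this section and the next, coefficients lie in a field $\K$ whose characteristic does not divide $|G|$.

\begin{example}
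Let $G=\Sy_n$. The hyperplanes $x_i=x_j$ in the space $x_1+\cdots+x_n=0$ give the partition lattice $\Pi_n$. The hyperplanes $x_i=x_j$ and $x_i=0$ in $\C^n$ give the pointed partition lattice $\Pi_n^\bullet$ of~\cite{ER}.
\end{example}

We use two classical facts~\cite{LT}. By the Shephard--Todd--Chevalley theorem, there are $r$ invariant polynomials $f_1,\ldots,f_r$ that separate the orbits of $G$. By Steinberg's theorem, the pointwise stabilizer of any subspace is generated by reflections, so the fixed space $\Fix(g)$ of each $g\in G$ is a flat. We also use the Goresky--MacPherson formula~\cite{GM}. If $M$ is the complement of an arrangement of real linear subspaces with intersection lattice $J$, then over $\Z$ or any field
\begin{equation}
\rH^i(M)\cong\bigoplus_{x\in J-\{\hz\}}\rH_{\operatorname{codim}_{\mathbb R}(x)-2-i}\bigl((\hz,x)\bigr).
\label{eq_GM}
\end{equation}

\begin{definition}
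For a flat $X$, let $P_X$ be the set of pairs $(Y,\varphi)$, where $Y\subseteq X$ is a non-zero flat and $\varphi:Y\to V$ is the restriction of an element of $G$. Let $(Y,\varphi)\le(Y',\varphi')$ if $Y'\subseteq Y$ and $\varphi|_{Y'}=\varphi'$. Put $R_X=\rH_{\dim X-1}(P_X)$.
\end{definition}

The rule
\begin{equation}
(g,h)\cdot(Y,\varphi)=(hY,\;g\varphi h^{-1})
\label{eq_action}
\end{equation}
maps $P_X$ isomorphically to $P_{hX}$. It makes $R_X$ a module for $G\times\Gamma_X$. The order complex of $P_X$ has dimension $\dim X-1$, so $R_X$ is its space of top cycles. The poset $P_{\ho}$ is empty, and $R_{\ho}=\K$.

When $\A$ is the reflection arrangement, $P_V$ is the poset of proper parabolic cosets. In that case the next lemma appears in Dufresne and Jeffries~\cite{DJ} and, for real groups, in Douvropoulos and Josuat-Verg\`es~\cite{DJV}. The idea of counting the equations of the union of the graphs of the group elements is taken from~\cite{DJ}.

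\begin{lemma}
For every flat $X$ we have $\rH_j(P_X)=0$ unless $j=\dim X-1$.
\label{lem_fiber}
\end{lemma}

\begin{proof}
We may assume $d=\dim X\ge1$. Choose a linear form $\ell_H$ with kernel $H$ for each $H\in\A$. The space $U=X\times V\times\C^{\A}$ has dimension $D=d+r+|\A|$. Let $Z$ be the set of points $(x,v,t)\in U$ satisfying the $D-d$ equations
\[
f_i(v)=f_i(x)\quad(1\le i\le r),\qquad t_H^2=\ell_H(x)^2\quad(H\in\A).
\]
The complement $U-Z$ is covered by the $D-d$ open sets on which one given equation fails. Each non-empty intersection of these sets is a smooth affine variety of dimension $D$, and so has no cohomology above degree $D$ by the Andreotti--Frankel theorem~\cite{AF}. The Mayer--Vietoris sequence gives
\begin{equation}
H^i(U-Z)=0\quad\text{for } i\ge 2D-d.
\label{eq_vanish}
\end{equation}

For a flat $Y\subseteq X$, an element $g\in G$ and signs $\epsilon\in\{\pm1\}^{\A}$, put
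\[
Z(Y,g,\epsilon)=\bigl\{\bigl(y,\,gy,\,(\epsilon_H\ell_H(y))_{H\in\A}\bigr):y\in Y\bigr\}.
\]
Then $Z$ is the union of the linear subspaces $Z(X,g,\epsilon)$. We have $Z(Y,g,\epsilon)\cap Z(Y',g',\epsilon')=Z(Y'',g,\epsilon)$, where $Y''$ is the flat
\[
Y\cap Y'\cap\Fix(g^{-1}g')\cap\bigcap_{\epsilon_H\ne\epsilon'_H}H.
\]
In particular $Z(Y,g,\epsilon)=Z(X,g,\epsilon)\cap Z(X,g,\epsilon')$ when $\epsilon'$ differs from $\epsilon$ exactly at the hyperplanes containing $Y$. Thus the intersection lattice of $Z$ has maximal element $\{0\}$, and its proper part $P'$ consists of all the spaces $Z(Y,g,\epsilon)$ with $Y\neq\{0\}$. By~\eqref{eq_GM}, the group $\rH_j(P')$ is a summand of $\rH^{2D-2-j}(U-Z)$. By~\eqref{eq_vanish} it vanishes for $j\le d-2$.

The map $Z(Y,g,\epsilon)\mapsto(Y,g|_Y)$ from $P'$ to $P_X$ is order preserving. Taking all signs positive gives an order preserving section. Hence $\rH_j(P_X)$ is a summand of $\rH_j(P')$.
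\end{proof}

\section{The homology of an invariant filter}

A \emph{filter} is a non-empty upward closed subset of a poset. If $F$ is a $G$-stable filter in $L$ and $X\in F$, then $N_X$ acts on $F_{<X}=\{Y\in F:Y<X\}$. Hence $\Gamma_X$ acts on $\rH_j(F_{<X})_{G_X}$, which is the homology of the quotient of the order complex by $G_X$.

\begin{theorem}
Let $F$ be a $G$-stable filter in $L$. For every $i$ there is an isomorphism of $G$-modules
\begin{equation}
\rH_i(F-\{\ho\})\cong\bigoplus_{X\in F/G}\Bigl(R_X\otimes\rH_{i-\dim X}(F_{<X})_{G_X}\Bigr)_{\Gamma_X}.
\label{eq_main}
\end{equation}
The sum is over one flat from each orbit. The group $\Gamma_X$ acts on both factors, and $G$ acts on the first.
\label{thm_main}
\end{theorem}

The modules $R_X$ do not depend on $F$. The term $X=\ho$ is the invariant part of the left-hand side. All remaining multiplicities are therefore determined by quotients of smaller intervals.

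The middle part of the proof is a form of the equivariant fiber theorem of Bj\"orner, Wachs and Welker~\cite{BWW}, which is also used in~\cite{EH}. We prove what we need directly. The point is to apply it to a poset with two commuting actions of $G$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $P=\bigcup_{X\in F}P_X$, with the action~\eqref{eq_action} of $G\times G$. Write $G'=\{1\}\times G$. The map $(Y,\varphi)\mapsto\varphi(Y)$ from $P$ to $F-\{\ho\}$ is strictly order preserving, equivariant for the first factor, and constant on $G'$-orbits. Every chain in $P$ has the form $(Y_0,g|_{Y_0})<\cdots<(Y_q,g|_{Y_q})$. The element $(1,g)$ moves it to a chain in which all the maps are inclusions, and such a chain is determined by its image. Hence the $G'$-orbits of chains in $P$ are in bijection with the chains in $F-\{\ho\}$. Since taking coinvariants is exact,
\begin{equation}
\rH_i(F-\{\ho\})\cong\rH_i(P)_{G'}.
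\label{eq_quotient}
\end{equation}

Let $G\times G$ act on $F$ through the second factor, and form the double complex of $(G\times G)$-modules
\[
T_{p,q}=\bigoplus_{X_0<\cdots<X_p\text{ in }F}\rC_q(P_{X_p}),\qquad p\ge0,\quad q\ge-1.
\]
The vertical differential is that of $\rC(P_{X_p})$. The horizontal differential is the alternating sum of the deletions of one $X_s$, where the deletion of $X_p$ uses the inclusion $P_{X_p}\subseteq P_{X_{p-1}}$.

Fix a chain in $P$. Let $Y$ be the flat of its least element, with $Y=\ho$ for the empty chain. The chain lies in $P_X$ if and only if $X\le Y$. Its part of the horizontal complex is therefore the unaugmented chain complex of $F_{\le Y}$, which is a cone. It follows that the augmentation from the total complex of $T$ to $\rC(P)$ is an isomorphism on homology.

By Maschke's theorem there is a $(G\times N_X)$-equivariant projection
\[
\rho_X:\rC_{\dim X-1}(P_X)\longrightarrow R_X
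\]
of the top chains onto the top cycles. Choose one for each orbit of flats, transport it along the orbit, and extend it by zero to the other degrees. View $R_X$ as a complex concentrated in degree $\dim X-1$. Then $\rho_X$ is a chain map, and by Lemma~\ref{lem_fiber} it is an isomorphism on homology. Moreover, $\rho_X$ vanishes on $\rC(P_{X'})$ whenever $X<X'$, since that complex is zero in degree $\dim X-1$.

The maps $\rho_{X_p}$ thus kill the terms that arise from deleting the last flat of a chain. Hence they define an equivariant map of double complexes
\[
T\longrightarrow\bigoplus_{X\in F}R_X\otimes\rC(F_{<X}),
\]
where $R_X\otimes\rC_{p-1}(F_{<X})$ has bidegree $(p,\dim X-1)$. This map is an isomorphism on vertical homology, and so on total homology. We obtain an isomorphism of $(G\times G)$-modules
\[
\rH_i(P)\cong\bigoplus_{X\in F}R_X\otimes\rH_{i-\dim X}(F_{<X}).
\]
Now take $G'$-coinvariants. The orbit of $X$ contributes the $N_X$-coinvariants of the summand indexed by $X$. Since $G_X$ acts trivially on $R_X$, equation~\eqref{eq_quotient} gives~\eqref{eq_main}.
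\end{proof}

A bounded graded poset is \emph{Cohen--Macaulay} over $\K$ if every open interval has homology only in its top degree. For invariant filters this can be tested on quotients.

\begin{corollary}
Suppose that all minimal elements of the $G$-stable filter $F$ have dimension $e$. Then $F$ with a minimal element $\hz$ adjoined is Cohen--Macaulay over $\K$ if and only if $\rH_j(F_{<X})_{G_X}=0$ for all $X\in F$ and all $j<e-\dim X-1$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Assume that it holds. The closed intervals inside $F$ are geometric lattices, which are Cohen--Macaulay~\cite{Folkman}. For the interval $(\hz,X)$, apply Theorem~\ref{thm_main} to the reflection group $G_X$ on $V/X$, the hyperplanes containing $X$, and the filter $F_{\le X}$. The flat $Y/X$ has pointwise stabilizer $G_Y$. It can contribute only in degree $(\dim Y-\dim X)+(e-\dim Y-1)=e-\dim X-1$.
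\end{proof}

\section{Restricted partitions and compositions}

In this section the coefficients are rational and $n\ge2$. Order the integer partitions of $n$ so that adding two parts is a step up. For a filter $F$ in this order, let $\Pi_n(F)$ consist of the set partitions of $[n]$ whose \emph{type}, the multiset of block sizes, lies in $F$. These are exactly the $\Sy_n$-stable filters of $\Pi_n$.

For $\nu=\{\nu_1,\ldots,\nu_k\}$, write $\ell(\nu)=k$ and fix a set partition $\pi=\{B_1,\ldots,B_k\}$ with $|B_i|=\nu_i$. Its flat $X$ has dimension $k-1$. The group $G_X$ is the Young subgroup $\Sy_\pi=\Sy_{B_1}\times\cdots\times\Sy_{B_k}$. The group $\Gamma_X$ is $\Gamma_\nu=\prod_j\Sy_{m_j(\nu)}$, where $m_j(\nu)$ is the number of parts equal to $j$. We write $R_\nu$ for $R_X$.

Let $C(\nu)$ have as a basis the tuples $(a_1|\cdots|a_k)$, where $a_i$ is a composition of $\nu_i$ and all the entries together form a partition in $F$. A tuple with $s$ commas inside the $a_i$ has degree $s-1$. Its boundary is the sum over $t$ of $(-1)^{t-1}$ times the tuple in which the $t$th comma is replaced by a plus sign. The group $\Gamma_\nu$ permutes the $a_i$ and multiplies by the sign of the resulting permutation of the commas. Thus $C(\nu)$ is the augmented chain complex of the link of $(\nu_1,\ldots,\nu_k)$ in the complex of compositions used in~\cite{EH}.

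\begin{definition}
For non-empty lists $u$ and $v$, let $\sh(u,v)$ be the sum of all interleavings of $u$ and $v$, each with the sign of the permutation that produces it from the concatenation $uv$. Let $\Lambda(\nu)$ be the quotient of $C(\nu)$ by the span of its elements of the form
\[
(a_1|\cdots|a_{i-1}|\sh(u,v)|a_{i+1}|\cdots|a_k).
\]
\end{definition}

These are the relations of Harrison homology. The next proof shows that they span a $\Gamma_\nu$-stable subcomplex. It rests on the known relation between partition lattices and free Lie algebras; see~\cite{Wachs_Lie}.

\begin{theorem}
For every filter $F$ of integer partitions of $n$ and every $i$, there is an isomorphism of $\Sy_n$-modules
\[
\rH_i(\Pi_n(F)-\{\ho\})\cong\bigoplus_{\nu\in F}\bigl(R_\nu\otimes H_{i-\ell(\nu)+1}(\Lambda(\nu))\bigr)_{\Gamma_\nu}.
\]
\label{thm_partition}
\end{theorem}

\begin{proof}
Put $O=\Pi_n(F)_{<\pi}$. By Theorem~\ref{thm_main}, it suffices to show that $H_j(\Lambda(\nu))\cong\rH_j(O)_{\Sy_\pi}$ as $\Gamma_\nu$-modules.

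Let $C$ have as a basis the tuples $w=(w_1|\cdots|w_k)$, where $w_i$ is an ordered set partition of $B_i$ and the underlying set partition $\sigma(w)$ lies in $\Pi_n(F)$. Define the degree, the boundary and the action of the stabilizer of $\pi$ as for $C(\nu)$, with unions in place of sums. Then $C_{\Sy_\pi}=C(\nu)$.

Define $\theta:C\to\rC(O)$ recursively. The tuple without commas goes to the empty chain. Otherwise $\theta(w)=\sigma(w)*\theta(\partial w)$, where $\sigma*{}$ puts $\sigma$ at the bottom of each chain. By induction $\theta$ is an equivariant chain map. For $\sigma\in O$, let $C_\sigma$ be the span of the $w$ with $\sigma(w)=\sigma$. Let $D_\sigma$ be the space of all $\sigma*z$, where $z$ is a top cycle of the open interval $(\sigma,\pi)$. Then $\theta(C_\sigma)\subseteq D_\sigma$. If $\sigma$ splits $B_i$ into $n_i$ blocks, then $[\sigma,\pi]\cong\prod_i\Pi_{n_i}$. So $(\sigma,\pi)$ has homology only in its top degree~\cite{Folkman}, and $\dim D_\sigma=\prod_i(n_i-1)!$.

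We find the kernel of $\theta$ on $C_\sigma$. Fix an order of the blocks of $\sigma$, so that each $w_i$ has a sign. A maximal chain of $[\sigma,\pi]$ determines $k$ binary trees whose leaves are the blocks of $\sigma$, and all such $k$-tuples of trees arise. The chain, with $\pi$ removed, occurs in $\theta(w)$ exactly when each $w_i$ is the leaf order of a planar drawing of the $i$th tree. Its coefficient is then the sign of the order in which it erases the commas. Exchanging two sibling subtrees, with $a$ and $b$ leaves, multiplies this coefficient by
\[
(-1)^{(a-1)(b-1)+(a-1)+(b-1)}=-(-1)^{ab},
\]
and it multiplies $\sgn(w_i)$ by $(-1)^{ab}$. Up to a sign independent of $w$, the coefficient is therefore $\prod_i\sgn(w_i)\langle w_i,t_i\rangle$. Here $t_i$ is the Lie monomial of the $i$th tree, and $\langle w_i,t_i\rangle$ is the coefficient of the word $w_i$ in it.

The multilinear Lie polynomials in $m$ letters form a space of dimension $(m-1)!$. By Ree's theorem, its orthogonal complement is spanned by the unsigned shuffles of two non-empty words; see~\cite[Theorem~3.1]{Reutenauer}. Hence $\theta$ maps $C_\sigma$ onto $D_\sigma$, and its kernel is spanned by the signed shuffles in one coordinate.

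The image $D$ of $\theta$ is thus the direct sum of the $D_\sigma$ and the span of the empty chain, and it is isomorphic to $C$ modulo signed shuffles. Filter $\rC(O)$ by the number of blocks of the least element of a chain. Apart from the empty chain, the associated graded complex is the direct sum of shifted copies of the $\rC((\sigma,\pi))$. Each $D_\sigma$ maps isomorphically to the homology of the corresponding summand. So the inclusion $D\subseteq\rC(O)$ is an isomorphism on homology. Taking $\Sy_\pi$-coinvariants finishes the proof, since $D_{\Sy_\pi}\cong\Lambda(\nu)$.
\end{proof}

It remains to give the character of $R_\nu$. We use the Whitney homology method of Sundaram~\cite{Sundaram}. Take Frobenius characteristics in an alphabet $x$ for $\Sy_n$ and in an alphabet $y_j$ for the factor $\Sy_{m_j(\nu)}$. Let $h_m$ and $p_m$ be the complete and power sum symmetric functions, let brackets denote plethysm in all the alphabets, and put
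\[
E=\sum_{\nu\ne\emptyset}h_{|\nu|}(x)\prod_{j\ge1}h_{m_j(\nu)}(y_j).
\]

\begin{proposition}
With $\mu$ the number-theoretic M\"obius function,
\[
\sum_{\nu\neq\emptyset}(-1)^{\ell(\nu)-1}\ch R_\nu=\sum_{e\ge1}\frac{\mu(e)}{e}\log\bigl(1+p_e[E]\bigr).
\]
\label{prop_character}
\end{proposition}

\begin{proof}
Let $X$ be the flat of $\pi$. An element of $P_X$ amounts to a set of $m\ge2$ pairs $(S,B)$, where the sets $S$ partition $[k]$, the sets $B$ partition $[n]$, and $|B|=\sum_{i\in S}\nu_i$. The elements above it form the proper part $\overline{\Pi}_m$ of $\Pi_m$. Its stabilizer acts on this poset by permuting the $m$ pairs. Group the chains of $P_X$ by their least element. The Hopf trace formula and Lemma~\ref{lem_fiber} give the identity of virtual $(\Sy_n\times\Gamma_\nu)$-modules
\[
(-1)^{k-1}R_\nu=\Q+\sum_{m\ge2}(-1)^{m-1}\bigoplus\rH_{m-3}(\overline{\Pi}_m),
\]
where the direct sum is over the elements with $m$ pairs.

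The series $E$ is the characteristic of a single pair $(S,B)$. Summing over $\nu$ therefore gives $\sum_{m\ge1}(-1)^{m-1}\kappa_m[E]$, where $\kappa_1=p_1$ and $\kappa_m=\ch\rH_{m-3}(\overline{\Pi}_m)$. By~\cite{Stanley_groups} we have $\kappa_m=\frac1m\sum_{e\mid m}\mu(e)(-1)^{m-m/e}p_e^{m/e}$. Hence $\sum_m(-1)^{m-1}\kappa_m=\sum_e\frac{\mu(e)}{e}\log(1+p_e)$.
\end{proof}

\begin{example}
Let $F$ be generated by $\lambda=\{1,2,3,4\}$. The poset $\Pi_{10}(F)$ has $12600$ minimal elements, whereas the largest complex $\Lambda(\nu)$ is $\Lambda(\{10\})$, with chain groups of dimensions $6,10,5,1$. A direct computation shows that only four of the complexes have homology. For $\nu=\lambda$ it is $\Q$ in degree $-1$. For $\{3,3,4\}$, $\{2,4,4\}$ and $\{5,5\}$ it is the sign representation of $\Gamma_\nu=\Sy_2$ in degree $0$. For instance, the link of $(5,5)$ has two components, which contain $(1,4|2,3)$ and $(2,3|1,4)$. Only $\{5,5\}$ contributes to $\rH_1$, and in terms of Specht modules
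\[
\rH_1(\Pi_{10}(F)-\{\ho\})\cong(R_{\{5,5\}}\otimes\sgn)_{\Sy_2}\cong S^{(9,1)}\oplus S^{(7,3)}\oplus S^{(5,5)}.
\]
This module has dimension $126$ and lies below the top degree. The other three types give summands of $\rH_2$ of dimensions $51906$, $4080$ and $2940$. The reduced Euler characteristic is thus $58800$. This agrees with the M\"obius function $6\cdot12600-2\cdot8655+511-1$ computed from the rank sizes.
\end{example}

\section{Knapsack partitions}
\label{sec_knapsack}

An integer partition $\lambda$ is a \emph{knapsack partition} if distinct submultisets of $\lambda$ have distinct sums. In this case the decomposition has a single term.

\begin{corollary}
Let $F$ be generated by a knapsack partition $\lambda$ of $n$. Then $\Pi_n(F)-\{\ho\}$ has rational homology only in degree $\ell(\lambda)-2$, where it is the $\Sy_n$-module $(R_\lambda)_{\Gamma_\lambda}$.
\end{corollary}

\begin{proof}
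For each $\sigma\in\Pi_n(F)$, the knapsack property shows that $\Sy_\sigma$ is transitive on the minimal elements below $\sigma$. Let $\pi$ be non-minimal. An $\Sy_\pi$-orbit of chains in $\Pi_n(F)_{<\pi}$ containing no minimal element then extends in exactly one way to an orbit of chains with a minimal element added. Hence the quotient complex is a cone, and only $\lambda$ contributes to~\eqref{eq_main}.
\end{proof}

The vanishing statement also follows from Kozlov's shellability theorem~\cite{Kozlov_shell}. For $\lambda=\{r,\ldots,r\}$ the module is the one studied in~\cite{CHR}.

We turn to the pointed version. Let $\lambda$ be a knapsack partition of $n-m$, where $m\ge0$, and identify $\Pi_n^\bullet$ with $\Pi_{n+1}$. Let $\Pi^\bullet(\lambda,m)$ be the filter generated by the partitions in which the block of $n+1$ has size $m+1$ and the other block sizes form $\lambda$. Ehrenborg and Readdy~\cite[Section~5]{ER} conjectured that this filter is shellable, and predicted its homology representation. Ehrenborg and Jung~\cite{EJ} found the homotopy type and the representation by discrete Morse theory. We prove the shellability, which extends Wachs's result for the $r$-divisible lattice~\cite{Wachs_d}.

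\begin{theorem}
For every knapsack partition $\lambda$ and every $m\ge0$, the lattice $\Pi^\bullet(\lambda,m)\cup\{\hz\}$ is CL-shellable.
\end{theorem}

\begin{proof}
By~\cite[Theorem~3.2]{BW} it suffices to give a recursive atom ordering. The interval above an atom is a partition lattice, in which every atom ordering is recursive~\cite[Theorem~5.1]{BW}. So we only need to order the atoms with the following property: if $\alpha\le y$ is an atom other than the first atom below $y$, then some $z\le y$ covers both $\alpha$ and an earlier atom.

Give each $i\le n$ the weight $i$, and give $n+1$ the weight $(n+1)^2$. Let $s(B)$ be the total weight of a set $B$. Order the atoms by decreasing value of $\Phi(\alpha)=\sum_{B\in\alpha}s(B)^2$, breaking ties arbitrarily.

Call a pair of blocks \emph{sorted} if they can be named $B,C$ so that $\max B<\min C$, and either $n+1\in C$ or $|B|\le|C|$. Take two blocks of an atom. Consider all ways to split their union into two blocks of the same two sizes, where a block containing $n+1$ must keep its size. Exactly one way is sorted. It is the unique way that maximizes the larger of the two weights. Since the sum of the two weights is fixed, sorting an unsorted pair strictly increases $\Phi$.

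By the knapsack property, all atoms below $y$ split a given block of $y$ into pieces of the same sizes. If all pairs of these pieces are sorted, then the pieces are consecutive segments of the block in weakly increasing order of size, except that a piece containing $n+1$ comes last. Hence exactly one atom below $y$ has no unsorted pair inside a block of $y$. It must be the first atom below $y$. Any other atom $\alpha\le y$ has an unsorted pair inside a block of $y$. Merging this pair gives $z$, and sorting it gives the earlier atom.
\end{proof}

\section{Torsion in orbit arrangements}
\label{sec_torsion}

Let $\lambda\ne\{1,\ldots,1\}$ be a partition of $n$, and let $\Pi(\lambda)$ be the filter of $\Pi_n$ generated by the partitions of type $\lambda$. Each such partition defines the subspace of $\mathbb R^n$ of vectors that are constant on its blocks. These subspaces form the \emph{orbit arrangement} of $\lambda$. Denote its complement by $M_\lambda$. A space $\Sigma$ is a \emph{homotopy retract} of $O$ if the identity of $\Sigma$ factors through $O$ up to homotopy.

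\begin{lemma}
Let $\pi\in\Pi(\lambda)$ have $k$ blocks, and let $\Sigma$ be a homotopy retract of $\Pi(\lambda)_{<\pi}$. Then $\rH_j(\Sigma;\Z)$ is a direct summand of $\rH^{n-k-2-j}(M_\lambda;\Z)$. The same holds for the complexified arrangement, in degree $2(n-k)-2-j$.
\label{lem_retract}
\end{lemma}

\begin{proof}
Let $\sigma'$ be the join of the partitions of type $\lambda$ below $\sigma$. If $\pi'<\pi$, then the inequalities $\sigma\ge\sigma'\le\pi'$ show that $\Pi(\lambda)_{<\pi}$ is contractible, and there is nothing to prove. Otherwise $\pi$ lies in the intersection lattice of the arrangement, and $\sigma\mapsto\sigma'$ is a homotopy equivalence onto the interval $(\hz,\pi)$ of that lattice. Now apply~\eqref{eq_GM}.
\end{proof}

\begin{example}
Let $\lambda=\{1,2,3,4,5,5,6,7,8,9\}$, and let $\pi$ have five blocks $B_1,\ldots,B_5$ of size $10$. A partition of type $\lambda$ below $\pi$ splits each $B_i$ into at least two blocks, and hence into exactly two. It uses each pair of sizes $\{t,10-t\}$, $1\le t\le5$, once.

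Send $\sigma\in\Pi(\lambda)_{<\pi}$ to the set of $(i,t)\in[5]\times[5]$ such that $\sigma$ splits $B_i$ into blocks of sizes $t$ and $10-t$. This is an order reversing map to the non-empty faces of the $5\times5$ chessboard complex, whose faces are the non-attacking rook placements. Every placement extends to one with five rooks. So we get a section by splitting off the $t$ smallest elements of $B_i$ for each rook $(i,t)$. The second homology group of this chessboard complex is $\Z/3\Z$; see~\cite{BLVZ,SW}. By Lemma~\ref{lem_retract}, the group $H^{41}(M_\lambda;\Z)$ has $3$-torsion. This disproves Bj\"orner's conjecture.
\end{example}

Kozlov~\cite{Kozlov_poly} showed that quotients of lower intervals of $\Pi(\lambda)$ can be disconnected. In fact every complex occurs as a homotopy retract.

\begin{theorem}
For every finite non-empty simplicial complex $\Sigma$ there are $\lambda$ and $\pi\in\Pi(\lambda)$ such that $\Sigma$ is a homotopy retract of the order complex of $\Pi(\lambda)_{<\pi}$, and also of its quotient by $\Sy_\pi$. Consequently, every finite abelian group is a direct summand of the integral cohomology of some $M_\lambda$, and of its complex analogue.
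\label{thm_universal}
\end{theorem}

\begin{proof}
We build a bin packing problem with one solution for each vertex of $\Sigma$, such that solutions which agree in some bin form a face.

Let $\Sigma$ have vertex set $[N]$. We may assume that $\Sigma$ is not a simplex. Take $q=2N+2$ \emph{plain bins}, and one \emph{special bin} $b_T$ for each facet $T$. Each bin carries a set partition of $[N]$ into faces of $\Sigma$. For a plain bin it consists of singletons, and for $b_T$ it consists of $T$ and singletons. A \emph{cell} is a bin together with one block of its partition, called the \emph{support} of the cell.

An \emph{item} is a set of cells from distinct bins, at most one of them special, whose supports partition $[N]$. Let $I$ be the set of items, and let $I_c$ be the set of items containing the cell $c$. For each vertex $v$, every bin has one cell whose support contains $v$, and the sets $I_c$ of these cells partition $I$.

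Let $W$ be the space of weight functions $w:I\to\Q$ such that the total weight $w(I_c)$ depends only on the bin of $c$. This space contains a positive function. Indeed, give weight $1/|I_c|$ to each item with the special cell $c$, and weight $1$ to the other items. Then $w(I_c)=1$ for special $c$. By symmetry among the plain bins, $w(I_c)=(w(I)-s)/q$ for plain $c$, where $s$ is the number of facets.

Choose a positive $w\in W$ outside finitely many hyperplanes, so that an equality $w(S)=w(S')$ between subsets of $I$ holds only if it holds throughout $W$. Scale $w$ so that its values are even integers. If $w(S)=w(S')$, then the difference of indicator functions $1_S-1_{S'}$ is orthogonal to $W$. That is,
\begin{equation}
1_S-1_{S'}=\sum_c\alpha_c1_{I_c},\quad\text{where the $\alpha_c$ sum to zero in each bin.}
\label{eq_generic}
\end{equation}
Let $\lambda$ be the multiset of weights of the items. Let $\pi$ have one block $B_b$ for each bin $b$, of size $w(I_c)$ for any cell $c$ of $b$.

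We will use the following normalization twice. Let $f=\sum_c\alpha_c1_{I_c}$, and let $m_1,\ldots,m_N$ be numbers with sum $M$. Let $\beta_c$ be $\alpha_c$ minus the sum of the $m_v$ over the support of $c$. Then
\begin{equation}
f(x)=M+\sum_{c\in x}\beta_c\quad\text{for all }x\in I,
\label{eq_normal}
\end{equation}
and in each bin the sum of the $\beta_c$ is $M$ less than the sum of the $\alpha_c$.

\smallskip
\emph{Claim 1. If $S\subseteq I$ and $w(S)=|B_b|$, then $S=I_c$ for some cell $c$ of $b$.}

By~\eqref{eq_generic} we can write $f=1_S=\sum\alpha_c1_{I_c}$, where the coefficients sum to $1$ in $b$ and to $0$ in the other bins. Two plain cells with support $\{v\}$ can be completed to items by the same cells, so their coefficients differ by $0$ or $\pm1$. These $q$ coefficients thus take at most two values. Let $m_v$ be a value taken at least $N+1$ times, and call the plain cells with support $\{v\}$ and this coefficient \emph{typical}. Typical cells have $\beta_c=0$.

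Any cell can be completed to an item by typical cells. So can any two plain cells with different bins and different supports. By~\eqref{eq_normal}, the numbers $M$ and $M+\beta_c$ all lie in $\{0,1\}$. Suppose that $M=1$. Then each plain bin other than $b$ has a cell with $\beta_c=-1$. There are at least $2N+1$ such bins, and at most $N+1$ plain cells with a given support are not typical. So two of these cells have different supports. Completing them gives an item with $f(x)=-1$, which is impossible. Hence $M=0$. Then $\beta_c=1$ for one cell of $b$, and $\beta_c=0$ for all other cells. This proves the claim.

\smallskip
\emph{Claim 2. Let $c\ne c'$ be cells of one bin $b$. If $S\subseteq I_c$ and $S'\subseteq I_{c'}$ have the same weight, then $S=\emptyset$ or $S=I_c$.}

Write $f=1_S-1_{S'}$ as in~\eqref{eq_generic}. This function vanishes on the items with no cell in $b$. Comparing two such items shows that all plain cells outside $b$ with support $\{v\}$ have the same coefficient $m_v$. An item made of plain cells outside $b$ gives $M=0$. Completing any cell $e$ outside $b$ by plain cells outside $b$ gives $\beta_e=0$. By~\eqref{eq_normal}, the function $f$ is constant on $I_c$. Since $I_c$ and $I_{c'}$ are disjoint, $f$ agrees with $1_S$ there. This proves the claim.

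\smallskip
A \emph{packing} of $\sigma\le\pi$ is an assignment of the items to the blocks of $\sigma$ in which each block receives total weight equal to its size. A packing exists if and only if $\sigma\in\Pi(\lambda)$. By Claim~1, the items placed inside $B_b$ form a set $I_{c(b)}$, and these sets are disjoint. If $b$ is plain and $b'\ne b$, then the supports of $c(b)$ and $c(b')$ meet, since otherwise some item would contain both cells. Hence there is a unique vertex lying in the supports of all the $c(b)$. Call it the \emph{color} of the packing.

For $\sigma\in\Pi(\lambda)_{<\pi}$, let $\psi(\sigma)$ be the set of colors of its packings. This set is non-empty and increases with $\sigma$. Choose a block $B$ of $\sigma$ that is properly contained in some $B_b$. Each packing places in $B$ a non-empty proper subset of $I_{c(b)}$ of weight $|B|$. By Claim~2, all packings of $\sigma$ have the same cell $c(b)$. So $\psi(\sigma)$ lies in the support of this cell and is a face of $\Sigma$. Thus $\psi$ is an order preserving map to the poset of non-empty faces of $\Sigma$. It is constant on $\Sy_\pi$-orbits.

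For each facet $T$, choose an item $x_T$ containing the cell $(b_T,T)$. There is more than one such item because $T\neq[N]$. We can therefore fix a splitting of $B_{b_T}$ into two blocks, one of size $w(x_T)$. For a non-empty face $A$, let $\phi(A)$ be obtained from $\pi$ by making this splitting for every facet $T\supseteq A$. For each $v\in A$, the sets $I_c$ with $v$ in the support of $c$ give a packing of $\phi(A)$ of color $v$, in which $x_T$ has a block to itself for each $T\supseteq A$. So $\phi$ is an order preserving map to $\Pi(\lambda)_{<\pi}$, and $\psi(\phi(A))\supseteq A$. Hence $\psi\circ\phi$ is homotopic to the identity. This proves the first assertion. The second follows from Lemma~\ref{lem_retract}, since every finite abelian group is the first homology group of a finite complex.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm_universal}, the homology of $\Lambda(\nu)$ can contain the rational homology of any finite complex, even when $F$ has a single generator. One should therefore not expect a closed form for these factors in Theorem~\ref{thm_partition}.

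The hypothesis on the characteristic in Theorem~\ref{thm_main} cannot be dropped. For the filter generated by $\{2,2\}$, the group $\rH_0$ has dimension $2$. The module $R_{\{2,2\}}$ is the space of vectors with coordinate sum zero on six points, which $\Gamma_{\{2,2\}}=\Sy_2$ permutes freely. In characteristic $2$ its coinvariants have dimension $3$. What replaces~\eqref{eq_main} in the modular case?

Our explicit counterexample to Bj\"orner's conjecture has $n=50$. We do not know the least $n$ for which the complement of an orbit arrangement has torsion.

\end{document}
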